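\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

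\begin{document}

\title[Division by the hyperfinite relation]{Division by the hyperfinite equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A20; Secondary 46L10, 46L36}
\keywords{stable equivalence relation, stable decomposition, Cartan subalgebra, central sequence, cancellation}

\begin{abstract}
An ergodic probability measure preserving equivalence relation is stable if it absorbs the hyperfinite relation $\cT$ as a direct factor. We prove that $\cT$ can be cancelled from any two relations which are not stable: if $\cS_1\times\cT\cong\cS_2\times\cT$, then $\cS_2$ is an amplification of $\cS_1$. This settles the uniqueness problem for stable decompositions raised by Ioana and Spaas. Uniqueness was known when $\cS_1$ is strongly ergodic, and when its full group has no nontrivial central sequences.

The theorem holds more generally for Cartan inclusions in $\mathrm{II}_1$ factors. The conclusion is also explicit: almost every slice of the given isomorphism is a stable orbit equivalence, and it matches the $2$-cocycles.
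\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\cS$ be an ergodic measure preserving equivalence relation on a probability space $X$. To double $\cS$, lay two copies of $X$ side by side and make each point equivalent to its twin. This replaces the von Neumann algebra of $\cS$ by the $2\times 2$ matrices over it. Nothing is lost, since restriction to any set of measure $\frac12$ gives $\cS$ back. If we double infinitely many times, we arrive at $\cS\times\cT$, where $\cT$ is the relation of eventual agreement on $Y=\{0,1\}^{\mathbb N}$. The original copy of $X$ has now become a null set, and it is not clear how much of $\cS$ can be recovered.

It is convenient to keep the algebra in the picture. By a \textit{pair} we mean an inclusion $\bP=(A\subset M)$ of a Cartan subalgebra in a $\mathrm{II}_1$ factor. Every relation $\cS$ gives a pair $\bP(\cS)=(L^\infty(X)\subset L(\cS))$, and $\cT$ gives the hyperfinite pair $\bH=(D\subset R)$. Pairs can be tensored, and they can be amplified by any real $c>0$; we write $\bP^c$ and $\cS^c$ for amplifications. Following the terminology of \cite{JS,IS} for relations, we make a

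\begin{definition}\label{T:def}
A pair $\bP$ is \textbf{stable} if $\bP\cong\bP\otimes\bH$, and a relation $\cS$ is \textbf{stable} if $\cS\cong\cS\times\cT$. A \textbf{quotient} of a pair $\bQ$ by $\bH$ is a pair $\bP$ with $\bP\otimes\bH\cong\bQ$. When $\bP$ is not stable, we call this a \textbf{stable decomposition} of $\bQ$. The same terms apply to relations.
\end{definition}

\textit{Which pairs have a quotient?} Exactly the stable ones, because $\bH\otimes\bH\cong\bH$. \textit{Is the quotient unique?} It is not, for two simple reasons. A stable pair is a quotient of itself, and every amplification of a quotient is again a quotient. Ioana and Spaas (\cite[Section 1]{IS}) raised the problem of whether, for relations, anything else can go wrong.

\begin{question}\label{T:q}
Suppose that $\cS_1\times\cT\cong\cS_2\times\cT$, with neither $\cS_1$ nor $\cS_2$ stable. Must $\cS_2\cong\cS_1^c$ for some $c>0$?
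\end{question}

By the theorem of Jones and Schmidt (\cite[Theorem 3.4]{JS}), stability needs two ingredients: nontrivial asymptotically invariant sets, and a central sequence in the full group which moves them. The known answers to Question \ref{T:q} assume that one ingredient is missing altogether. Ioana and Spaas answered it affirmatively when $\cS_1$ is strongly ergodic (\cite[Theorem G]{IS}). They also did so when the central sequences of $L(\cS_1)$ lie asymptotically in $L^\infty(X_1)$ and $L(\cS_2)$ is not McDuff (\cite[Corollary C]{IS}). Spaas (\cite{Sp}) then covered all $\cS_1$ which are not \textit{Schmidt}, meaning that the full group has no nontrivial central sequence. But a relation can have both ingredients and still fail to be stable (Remark \ref{T:example}). See Table 1.

\begin{table}[b]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\cS_1$ & not Schmidt & Schmidt \\ \hline
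strongly ergodic & \cite{IS} & \cite{IS} \\ \hline
not strongly ergodic & \cite{Sp} & Corollary \ref{T:relations} \\ \hline
\end{tabular}
\caption{Sources for an affirmative answer to Question \ref{T:q}. The proof given here treats all four cases together.}
\end{center}
\end{table}

We show that the answer is always yes, and that the same holds for arbitrary pairs (Theorem \ref{T:main}). In fact the most naive recipe works. Given an isomorphism $X_2\times Y\to X_1\times Y$, freeze the $Y$-coordinate of the input and forget the $Y$-coordinate of the output. For almost every frozen value, the resulting map $X_2\to X_1$ is a stable orbit equivalence (Theorem \ref{T:slices}).

The problem has a parallel in Sherman's study of divisible operators (\cite{Sh}). There an operator is divisible by $n$ when its relative commutant contains a unital system of $n\times n$ matrix units. The quotient is a corner, and for finite $n$ it is unique because two such systems can be compared inside the relative commutant (\cite[Proposition A.1]{Sh}). In a McDuff factor every element is approximately divisible, by matrix units far out in the hyperfinite tensor factor (\cite[Theorem 2.8 and Remark 2.9]{Sh}). Here, similarly, the distant matrix units of one decomposition almost commute with the quotient in the other, so we try to compare the two systems and pass to a corner. Section \ref{S:rect} makes the comparison, with an error that does not depend on the size of the matrices. Section \ref{S:mixed} shows that this uniformity is enough to reach the null set which plays the role of the corner. The conclusions are drawn in Section \ref{S:unique}.

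\smallskip

Here are our conventions. Factors have separable predual, and $\|\cdot\|_2$ is the trace norm. Relations are countable, Borel, ergodic, and measure preserving, on nonatomic standard probability spaces. We write $\sim$ for whichever relation is in force. An injective Borel map which moves each point within its class preserves the measure, a fact used repeatedly.

By Feldman and Moore (\cite{FM}), every pair comes from a relation $\cS$ and a $2$-cocycle $\sigma$ on $\cS$ with values in the circle. Isomorphisms of pairs correspond to isomorphisms of relations which match the cohomology classes. Tensor products correspond to products, and corners to restrictions. We let $\cG(\bP)$ be the set of partial isometries $v\in M$ with $v^*v,vv^*\in A$ and $vAv^*=Avv^*$. Such a $v$ induces a partial transformation of $(X,\mu)$ with graph in $\cS$, also denoted by $v$, and
$$\|v^*v-vv^*\|_2^2=\mu(\dom v\mathbin{\triangle}\ran v).$$

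We regard $Y$ as the compact group $(\Z/2)^{\mathbb N}$, with Haar measure $\lambda$. Let $G\subset Y$ be the subgroup of finitely supported sequences, so that $D=L^\infty(Y)$ and $R=D\rtimes G$. The subgroup $G^k$ consists of the elements of $G$ whose first $k$ digits vanish, and $G_{k,n}$ of those supported in $(k,n]$. The first $k$ digits and their flips generate a matrix algebra $R_k\subset R$.

A \textit{nonsingular reduction} from $\cS'$ on $(X',\mu')$ to $\cS$ on $(X,\mu)$ is a Borel map $\psi$, defined on a conull subset of $X'$, such that $\psi_*\mu'\ll\mu$ and
$$x\sim x'\iff\psi(x)\sim\psi(x').$$
This is one of the usual forms of a stable orbit equivalence. We record the standard facts we need.

\begin{lemma}\label{T:facts}
Let $\bP=(A\subset M)$ and $\bP'$ be pairs, given by $(\cS,\sigma)$ and $(\cS',\sigma')$.
\begin{enumerate}
\item $\bP\otimes\bH$ is stable, and $\bP^c\otimes\bH\cong\bP\otimes\bH$ for all $c>0$.
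\item $\bP(\cS)$ is stable if and only if $\cS$ is stable.
\item If $\bP$ is stable, then $M$ is McDuff.
\item If $\psi$ is a nonsingular reduction from $\cS'$ to $\cS$, and $\psi^*\sigma$ is cohomologous to $\sigma'$, then $\bP'\cong\bP^c$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the uniqueness of the hyperfinite relation (\cite{Dy}), and (2) and (3) are immediate. For (4), note that $\psi$ is countable-to-one. By the Lusin--Novikov theorem it is injective on a Borel set $B$ of positive measure. The measure $\psi_*(\mu'|_B)$ is absolutely continuous and is invariant under the restriction of $\cS$ to $\psi(B)$. By ergodicity it is a constant multiple of $\mu|_{\psi(B)}$. So $\psi$ identifies a corner of $\bP'$ with a corner of $\bP$.
\end{proof}

\smallskip

Some further credits are in order. Our only use of non-stability is through Marrakchi's local characterization of stable relations (\cite{M}). He used it to show that a product of two non-stable relations is not stable, by turning it into an inequality and applying the inequality to slices. Lemma \ref{T:ineq} and the first half of the proof of Proposition \ref{T:rect} follow that method. Since we need the characterization for arbitrary pairs, the Appendix repeats his argument in that setting.

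The model for all results of this kind is Popa's theorem that $N\ovt R$ determines $N$ up to amplification, among non-McDuff factors, when $N$ does not have property $\Gamma$ (\cite[Theorem 5.1]{P}). There a spectral gap forces a tail of one copy of $R$ to lie almost inside the other copy. No such containment is available here. The counting argument in Proposition \ref{T:reduction}, which turns a uniform estimate into an exact statement on a set of positive measure, is nevertheless in the spirit of Popa's intertwining technique.

\section{Rectangles from central matrix units}\label{S:rect}

We begin with a quantitative form of non-stability. It says that an almost central element of $\cG(\bP)$ has almost the same domain and range, however small these sets may be.

\begin{lemma}\label{T:ineq}
If $\bP$ is not stable, there are a finite set $K\subset\cG(\bP)$ and $\kappa>0$ such that
\begin{equation}\label{E:ineq}
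\mu(\dom v\mathbin{\triangle}\ran v)\leq\kappa\sum_{w\in K}\|[v,w]\|_2^2,\qquad\forall v\in\cG(\bP).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{T:local} there are a finite set $K=K^*\subset\cG(\bP)$ and $\eps>0$ with $\eps\|v'\|_2^2\leq\sum_{w\in K}\|[v',w]\|_2^2$ whenever $v'\in\cG(\bP)$ has square zero. Given $v$, take $v'=v(1-vv^*)$. Its square is zero, and $\|v'\|_2^2$ is the measure of $\dom v\setminus\ran v$, which is half the left side of \eqref{E:ineq}. Also
$$\|[v',w]\|_2\leq2\|[v,w]\|_2+\|[v,w^*]\|_2.$$
So $\kappa=18/\eps$ will do.
\end{proof}

\begin{notation}
From here through Theorem \ref{T:slices} we fix one pair with two factorizations,
$$(A\subset M)=\bP_1\otimes\bH=\bP_2\otimes\bH.$$
Here $\bP_i=(A_i\subset M_i)$ is given by a relation $\cS_i$ on $(X_i,\mu_i)$ and a cocycle $\sigma_i$, and $(A\subset M)$ has relation $\cS$ on $(X,\mu)$. Superscripts, as in $D^{(i)}$, $R_k^{(i)}$, and $u_g^{(i)}$ for the unitary of $g\in G$, distinguish the two copies of $\bH$.

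After discarding an invariant null set, we have two systems of coordinates $(x_i,y_i)$ on $X$. Each is a measure preserving Borel bijection onto a conull invariant subset of $X_i\times Y$, and carries $\cS$ to $\cS_i\times\cT$. We write $[x,y]_i$ for the point with $i$th coordinates $(x,y)$. The group $G$ acts on $X$ in two ways:
$$\alpha_s[x,y]_1=[x,y+s]_1,\qquad\beta_t[x,y]_2=[x,y+t]_2.$$
Fix Polish metrics on $X_1$, $X_2$, and $Y$. Adding the distances between $i$th coordinates gives a metric $d_i$ on $X$.
\end{notation}

The two metrics are unrelated, but closeness in probability means the same thing for both.

\begin{lemma}\label{T:lusin}
For each $n$ let $P_n,P_n'$ be random points of $X$, defined on a common event $\Omega_n$, whose (subprobability) distributions are at most $\mu$. Then $d_1(P_n,P_n')\to0$ in probability if and only if $d_2(P_n,P_n')\to0$ in probability.
\end{lemma}

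\begin{proof}
Let $\eps>0$. By Lusin's theorem, the identity map $(X,d_1)\to(X,d_2)$ is uniformly continuous on a set of measure greater than $1-\eps$. The probability that $P_n$ or $P_n'$ falls outside this set is at most $2\eps$. This gives one implication, and the other is symmetric.
\end{proof}

In the first coordinates, the points $p$ and $\beta_tp$ are opposite corners of a rectangle. The other two corners are
$$a_t(p)=[x_1(\beta_tp),y_1(p)]_1,\qquad b_t(p)=[x_1(p),y_1(\beta_tp)]_1.$$
Both are equivalent to $p$. The next result says that when $t$ is supported far out, the whole change in $y_2$ usually occurs along the $y_1$ side of the rectangle. The equalities in it are exact, for all digits at once.

\begin{proposition}\label{T:rect}
Assume that $\bP_1$ is not stable, and let $\delta>0$. There is $k$ such that for every $t\in G^k$ there is a Borel set $E_t\subset X$, with $\mu(E_t)>1-\delta$, on which $a_t$ and $b_t$ are injective and
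\begin{equation}\label{E:rect}
y_2(a_t(p))=y_2(p),\qquad y_2(b_t(p))=y_2(p)+t.
\end{equation}
\end{proposition}

\begin{proof}
Take $K\subset M_1$ and $\kappa$ from Lemma \ref{T:ineq}. For $w\in K$, let $w_j$ be the conditional expectation of $w$ onto $M_2\ovt R_j^{(2)}$. Fix $j$ so large that
$$4\kappa\sum_{w\in K}\|w-w_j\|_2^2<\frac\delta2.$$
We first obtain \eqref{E:rect} for the digits beyond $j$.

Let $t\in G^j$ and $n>j$. For $c\in G_{j,n}$, let $e_c\in D^{(2)}$ be the projection onto the set where $y_2$ agrees with $c$ on $(j,n]$, and put $z_c=u_t^{(2)}e_c$. Each $z_c$ commutes with $w_j$, and $\sum_cz_c^*z_c=\sum_cz_cz_c^*=1$. Therefore
\begin{equation}\label{E:central}
\sum_c\|[z_c,w]\|_2^2=\sum_c\|[z_c,w-w_j]\|_2^2\leq4\|w-w_j\|_2^2.
\end{equation}

Now we cut $z_c$ into pieces using the first factorization. Say that $p$ has \textit{label} $(c,g)\in G_{j,n}\times G$ if $y_2(p)$ agrees with $c$ on $(j,n]$ and $y_1(\beta_tp)=y_1(p)+g$. Let $f_{c,g}\in A$ be the projection onto the points with this label, and put $z_{c,g}=u_g^{(1)}z_cf_{c,g}$. This partial isometry normalizes $A$ and does not change $y_1$, so it lies in
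$$(D^{(1)})'\cap M=M_1\ovt D^{(1)}=L^\infty(Y,M_1).$$
For almost every $y$, its value $v_{c,g,y}$ at $y$ belongs to $\cG(\bP_1)$. The domain of $v_{c,g,y}$ is the set of $x$ for which $[x,y]_1$ has label $(c,g)$, and it sends such an $x$ to $x_1(\beta_t[x,y]_1)$.

We have $z_c=\sum_gu_g^{(1)}z_{c,g}$. The subspaces $u_g^{(1)}L^\infty(Y,M_1)$ are mutually orthogonal, and $u_g^{(1)}$ commutes with $M_1$. Hence
$$\|[z_c,w]\|_2^2=\sum_g\int_Y\|[v_{c,g,y},w]\|_2^2\,d\lambda(y).$$
Together with \eqref{E:ineq} and \eqref{E:central}, this gives
\begin{equation}\label{E:balanced}
\sum_{c,g}\int_Y\mu_1(\dom v_{c,g,y}\mathbin{\triangle}\ran v_{c,g,y})\,d\lambda(y)<\frac\delta2.
\end{equation}

Let $p=[x,y]_1$ have label $(c,g)$, and write $v=v_{c,g,y}$. Call $p$ \textit{$n$-good} if $v(x)\in\dom v$ and $x\in\ran v$. By \eqref{E:balanced}, the $n$-good points have measure greater than $1-\delta/2$. Suppose $p$ is one of them.
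\begin{itemize}
\item Since $v(x)\in\dom v$, the point $a_t(p)=[v(x),y]_1$ has label $(c,g)$. So $y_2(a_t(p))$ agrees with $y_2(p)$ on $(j,n]$. Also $y_1(\beta_ta_t(p))=y+g$, so that
$$\beta_tp=[x_1(a_t(p)),y_1(\beta_ta_t(p))]_1.$$
\item Since $x\in\ran v$, the point $b_t(p)=[x,y+g]_1$ is $\beta_t[x_0,y]_1$ for some $[x_0,y]_1$ with label $(c,g)$. So $y_2(b_t(p))$ agrees with $y_2(p)+t$ on $(j,n]$. Also, as $\beta_t$ is an involution,
$$p=[x_1(b_t(p)),y_1(\beta_tb_t(p))]_1.$$
\end{itemize}
Let $E_t'$ be the set of points which are $n$-good for infinitely many $n$. Then $\mu(E_t')\geq1-\delta/2$. The two displayed formulas show that $a_t$ and $b_t$ are injective on $E_t'$, hence measure preserving there. On $E_t'$ the equalities \eqref{E:rect} hold in every digit beyond $j$.

It remains to deal with the first $j$ digits. Let $t_m\in G^m$ be any sequence with $m\geq j$, and let $P$ be a random point with distribution $\mu$. Clearly $d_2(\beta_{t_m}P,P)\to0$. By Lemma \ref{T:lusin}, $d_1(\beta_{t_m}P,P)\to0$ in probability. This quantity bounds the $d_1$-distances from $P$ to $a_{t_m}(P)$ and $b_{t_m}(P)$. Apply the lemma again, on the event $P\in E_{t_m}'$, to see that the $d_2$-distances tend to $0$ in probability as well. Thus the set of $p\in E_{t_m}'$ at which \eqref{E:rect} fails in one of the first $j$ digits has measure tending to $0$.

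As the sequence was arbitrary, there is $k\geq j$ such that this set has measure less than $\delta/2$ for all $t\in G^k$. Remove it from $E_t'$ to get $E_t$.
\end{proof}

\section{Mixed coordinates}\label{S:mixed}

In this section we take one coordinate from each system and study the map
$$\Phi=(x_1,y_2):X\to X_1\times Y.$$
It sends $\cS$-equivalent points to $(\cS_1\times\cT)$-equivalent points. Our goal is to show that it is a nonsingular reduction when neither $\bP_i$ is stable. For $t\in G$, the symbol ``$+\,t$'' applied to a tuple or a set of tuples means translation of the last entry.

\begin{proposition}\label{T:ac}
If $\bP_1$ is not stable, then $\Phi_*\mu\ll\mu_1\times\lambda$.
\end{proposition}

\begin{proof}
Put $\nu=\Phi_*\mu$. By regularity it suffices to show that $\nu(N)=0$ for every compact $(\mu_1\times\lambda)$-null set $N$. Fix $\delta>0$ and take $k$ from Proposition \ref{T:rect}. For $t\in G^k$, the measure preserving map $b_t$ sends $E_t\cap\Phi^{-1}(N)$ into $\Phi^{-1}(N+t)$. So
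$$\nu(N)\leq\delta+\nu(N+t).$$
Averaging over $t\in G_{k,n}$ gives $\nu(N)\leq\delta+\nu_n(N)$, where $\nu_n$ is the average of the translates of $\nu$ by $G_{k,n}$.

As $n\to\infty$, $\nu_n$ converges weakly to the average $\nu_\infty$ of the translates of $\nu$ by the closure of $G^k$. This closure has index $2^k$ in $Y$, and the first marginal of $\nu_\infty$ is $\mu_1$, so $\nu_\infty\leq2^k\mu_1\times\lambda$. Since $N$ is closed, $\limsup\nu_n(N)\leq\nu_\infty(N)=0$. Thus $\nu(N)\leq\delta$, and $\delta$ was arbitrary.
\end{proof}

Next we show that $\Phi$ loses at most finitely many digits of information, off a small set. This is the one place where the non-stability of $\bP_2$ is used. Define
$$\Psi_k(p)=\bigl(x_1(p),\ \text{the first $k$ digits of }y_1(p),\ y_2(p)\bigr).$$

\begin{proposition}\label{T:inj}
If $\bP_2$ is not stable, then for every $\delta>0$ there are $k$ and a Borel set $U\subset X$, with $\mu(U)\geq1-4\delta$, on which $\Psi_k$ is injective.
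\end{proposition}

\begin{proof}
Apply Proposition \ref{T:rect} with the two factorizations interchanged. We get $k$ and, for $s\in G^k$, sets $E_s$ of measure greater than $1-\delta$ on which the map
$$a_s'(p)=[x_2(\alpha_sp),y_2(p)]_2$$
preserves both the measure and the coordinate $y_1$.

Disintegrate $\mu$ over $\Psi_k$, writing $\mu^p$ for the conditional measure on the fiber through $p$. Choose a fiber at random, and then choose two points $P,P'$ independently in it. Each has distribution $\mu$, and $\Psi_k(P)=\Psi_k(P')$. We claim that
\begin{equation}\label{E:diag}
\Prob(P=P')\geq1-2\delta.
\end{equation}

For $n>k$, choose $\xi_n$ uniformly from $G_{k,n}$, independently of $(P,P')$. Let $s_n,s_n'\in G_{k,n}$ be the elements for which $y_1(P)+s_n$ and $y_1(P')+s_n'$ both agree with $\xi_n$ on $(k,n]$. Then $s_n$ is independent of $P$, and $s_n'$ is independent of $P'$. So $\alpha_{s_n}P$ and $\alpha_{s_n'}P'$ have distribution $\mu$. They have the same $x_1$ and the same first $n$ digits of $y_1$, so their $d_1$-distance tends to $0$. By Lemma \ref{T:lusin}, their $d_2$-distance tends to $0$ in probability.

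Let $\Omega_n$ be the event that $P\in E_{s_n}$ and $P'\in E_{s_n'}$. Its probability is at least $1-2\delta$. On $\Omega_n$ define
$$Q_n=a_{s_n}'(P),\qquad Q_n'=a_{s_n'}'(P').$$
Conditioning on $s_n$ or $s_n'$ shows that the distributions of these points are at most $\mu$. They have the same $y_2$, because $P$ and $P'$ do. By the last paragraph their $x_2$-coordinates approach each other in probability. So Lemma \ref{T:lusin} gives $d_1(Q_n,Q_n')\to0$ in probability.

But $y_1(Q_n)=y_1(P)$ and $y_1(Q_n')=y_1(P')$ do not depend on $n$. Hence for every $\eps>0$, the probability that $y_1(P)$ and $y_1(P')$ are more than $\eps$ apart is at most $2\delta$. Since $x_1(P)=x_1(P')$, this proves \eqref{E:diag}.

Now let $U=\{p\mid\mu^p(\{p\})>\frac12\}$. A fiber contains at most one point of $U$, and
$$1-2\delta\leq\int_X\mu^p(\{p\})\,d\mu(p)\leq\mu(U)+\tfrac12(1-\mu(U)).\qedhere$$
\end{proof}

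\begin{proposition}\label{T:reduction}
If neither $\bP_1$ nor $\bP_2$ is stable, there is a conull invariant Borel set $X_0\subset X$ such that
$$\Phi(p)\sim\Phi(p')\ \Rightarrow\ p\sim p',\qquad\forall p,p'\in X_0.$$
\end{proposition}

\begin{proof}
We first find a Borel set $W$ of positive measure such that, for $p,p'\in W$,
\begin{equation}\label{E:W}
x_1(p)=x_1(p')\ \text{ and }\ y_2(p)\sim y_2(p')\quad\Rightarrow\quad p\sim p'.
\end{equation}

By Proposition \ref{T:inj}, choose $k$ and $U$ with $\mu(U)\geq\frac9{10}$ and $\Psi_k$ injective on $U$. Choose $l$ so that the following two statements hold for all $t\in G^l$. First, Proposition \ref{T:rect} applies with $\delta=\frac1{10}$. Second, $y_1(\beta_tp)$ and $y_1(p)$ have the same first $k$ digits off a set of measure $\frac1{10}$; this is possible by Lemma \ref{T:lusin}. Since $b_t$ preserves the measure on $E_t$, the set
$$F_t=\{p\mid b_t(p)\in U\text{ and }\Psi_k(b_t(p))=\Psi_k(p)+t\}$$
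has measure at least $\frac7{10}$ for every $t\in G^l$.

For $n>l$, let $h_n(p)$ be the proportion of $t\in G_{l,n}$ with $p\in F_t$. By weak compactness in $L^2(X)$ and Mazur's theorem, there are convex combinations $\bar h_m$ of $\{h_n\mid n\geq m\}$ which converge almost everywhere. The limit has integral at least $\frac7{10}$. So there is a set $W$ of positive measure on which $\bar h_m$ converges everywhere to a limit greater than $\frac12$. Shrinking $W$, we may assume that the first $k$ digits of $y_1$ and the first $l$ digits of $y_2$ are constant on it.

Let $p,p'\in W$ satisfy the hypothesis of \eqref{E:W}. Then $\Psi_k(p')=\Psi_k(p)+r$ for some $r\in G^l$. For large $m$ we have $\bar h_m(p)+\bar h_m(p')>1$. So there is $n$ with $r\in G_{l,n}$ and $h_n(p)+h_n(p')>1$. By counting, some $t\in G_{l,n}$ has both $p\in F_{t+r}$ and $p'\in F_t$. The points $b_{t+r}(p)$ and $b_t(p')$ lie in $U$ and have the same image $\Psi_k(p')+t$. They therefore coincide, and $p\sim p'$. This proves \eqref{E:W}.

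Ergodicity does the rest. Put $W_x=\{y\mid[x,y]_1\in W\}$, and let $B$ be the set of $x\in X_1$ with $\lambda(W_x)>0$. Then $\mu_1(B)>0$, and $W_x+G$ is conull in $Y$ for $x\in B$. So there is a conull invariant Borel set $X_0$ with two properties: the $\cS_1$-class of $x_1(p)$ meets $B$ for every $p\in X_0$, and $y\in W_x+G$ whenever $[x,y]_1\in X_0$ and $x\in B$.

Suppose $p,p'\in X_0$ and $\Phi(p)\sim\Phi(p')$. Pick $x\in B$ equivalent to $x_1(p)$, and so also to $x_1(p')$. There are points $q\sim p$ and $q'\sim p'$ in $W$ with $x_1(q)=x_1(q')=x$. We have
$$y_2(q)\sim y_2(p)\sim y_2(p')\sim y_2(q'),$$
so \eqref{E:W} gives $q\sim q'$, and hence $p\sim p'$.
\end{proof}

\begin{remark}
Each hypothesis is needed for its own part of the argument. If $\bP_1=\bP_2\otimes\bH$ and the second copy of $\bH$ absorbs the extra factor, then $x_1$ and $y_2$ share infinitely many digits, and $\Phi_*\mu$ is singular. If instead $\bP_2=\bP_1\otimes\bH$, then $\Phi$ forgets infinitely many digits.
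\end{remark}

\section{Uniqueness of the quotient}\label{S:unique}

We can now pass to the corner $y_2=y$, even though it has measure zero.

\begin{theorem}\label{T:slices}
Assume that neither $\bP_1$ nor $\bP_2$ is stable.
\begin{enumerate}
\item For almost every $y\in Y$, the map $\psi_y(x)=x_1([x,y]_2)$ is a nonsingular reduction from $\cS_2$ to $\cS_1$, and $\psi_y^*\sigma_1$ is cohomologous to $\sigma_2$.
\item For almost every $x\in X_1$, the map $y\mapsto y_2([x,y]_1)$ is a nonsingular reduction from $\cT$ to itself.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The pullbacks $x_1^*\sigma_1$ and $x_2^*\sigma_2$ are cocycles on $\cS$ which both describe $(A\subset M)$. So there is a circle-valued Borel function $f$ on $\cS$ with
\begin{equation}\label{E:cocycle}
x_1^*\sigma_1=(x_2^*\sigma_2)\cdot\partial f
\end{equation}
on a conull invariant set. Shrink the set $X_0$ of Proposition \ref{T:reduction} so that \eqref{E:cocycle} holds throughout it.

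For almost every $y$, the set of $x\in X_2$ with $[x,y]_2\in X_0$ is conull. For $x,x'$ in this set,
$$x\sim x'\iff[x,y]_2\sim[x',y]_2\iff\psi_y(x)\sim\psi_y(x'),$$
the second equivalence being Proposition \ref{T:reduction}. The measures $(\psi_y)_*\mu_2$ form the disintegration of $\Phi_*\mu$ over $(Y,\lambda)$. By Proposition \ref{T:ac}, almost all of them are absolutely continuous with respect to $\mu_1$. Finally, restricting \eqref{E:cocycle} to points with $y_2=y$ shows that $\psi_y^*\sigma_1$ is cohomologous to $\sigma_2$.

(2) Argue in the same way, disintegrating $\Phi_*\mu$ over $(X_1,\mu_1)$.
\end{proof}

This yields a complete list of quotients.

\begin{theorem}\label{T:main}
Let $\bP_1$ and $\bP_2$ be pairs, with $\bP_1$ not stable. The following conditions are equivalent:
\begin{enumerate}
\item $\bP_1\otimes\bH\cong\bP_2\otimes\bH$;
\item either $\bP_2\cong\bP_1^c$ for some $c>0$, or $\bP_2\cong\bP_1\otimes\bH$.
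\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1): This is Lemma \ref{T:facts}(1).

(1) $\Rightarrow$ (2): If $\bP_2$ is stable, then $\bP_2\cong\bP_2\otimes\bH\cong\bP_1\otimes\bH$. If it is not, combine Theorem \ref{T:slices}(1) with Lemma \ref{T:facts}(4).
\end{proof}

Taking $\bP_i=\bP(\cS_i)$ and using Lemma \ref{T:facts}(2), we obtain the answer to Question \ref{T:q}.

\begin{corollary}\label{T:relations}
Let $\cS_1$ and $\cS_2$ be countable ergodic probability measure preserving equivalence relations, neither of them stable. Then $\cS_1\times\cT\cong\cS_2\times\cT$ if and only if $\cS_2\cong\cS_1^c$ for some $c>0$.
\end{corollary}

\begin{remark}\label{T:example}
Here are relations in the last cell of Table 1. Let $\cS_a$ come from a free ergodic action of $\mathbb F_2$ which is not strongly ergodic. It is not stable, because $\mathbb F_2$ is not inner amenable (\cite{JS}). Let $\cS_b$ be the relation on the profinite completion of $SL(3,\Z)$ generated by the left translations by $SL(3,\Z)$ and the right translation by one element $g$ of infinite order. Property (T) makes $\cS_b$ strongly ergodic, hence not stable. The right translations by $g^{n!}$ form a nontrivial central sequence in its full group. The product $\cS_a\times\cS_b$ is then Schmidt and not strongly ergodic, and it is not stable by \cite[Theorem B]{M}.
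\end{remark}

Lemma \ref{T:facts}(3) gives a consequence for factors.

\begin{corollary}\label{T:factors}
Let $A_1\subset M_1$ and $A_2\subset M_2$ be Cartan subalgebras of non-McDuff $\mathrm{II}_1$ factors. If some isomorphism $M_1\ovt R\to M_2\ovt R$ carries $A_1\ovt D$ onto $A_2\ovt D$, then $(A_2\subset M_2)$ is an amplification of $(A_1\subset M_1)$.
\end{corollary}

This may be compared with \cite[Theorem A]{IS}. That result allows an arbitrary isomorphism of the factors, but it assumes that the central sequences of $M_1$ lie asymptotically in $A_1$, and it leaves the $2$-cocycle undetermined. Our method needs points, and says nothing about isomorphisms which do not respect the Cartan subalgebras. It also uses the invariant measure throughout, so we leave open

\begin{problem}
Does Corollary \ref{T:relations} hold for ergodic nonsingular relations of type III?
\end{problem}

\appendix

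\section{A local test for stability}

For pairs of the form $\bP(\cS)$, the theorem below is Marrakchi's local characterization (\cite{M}). The first two parts of the proof follow his argument. The third is the usual splitting argument of McDuff (\cite{McD}) and Jones--Schmidt (\cite{JS}). We include the details to make clear that a $2$-cocycle does no harm.

\begin{theorem}\label{T:local}
Let $\bP=(A\subset M)$ be a pair. Suppose that for every finite $K\subset\cG(\bP)$ and every $\eps>0$ there is $v\in\cG(\bP)$ with
\begin{equation}\label{E:local}
v^2=0,\qquad\sum_{w\in K}\|[v,w]\|_2^2<\eps\|v\|_2^2.
\end{equation}
Then $\bP$ is stable.
\end{theorem}

\subsection{Passing to corners}
We first check that the hypothesis is inherited by $(Aq\subset qMq)$ for any nonzero projection $q\in A$. By ergodicity there are $w_1,\dots,w_r\in\cG(\bP)$ with $\sum w_i^*w_i=1$ and $w_iw_i^*\leq q$. Let $K\subset q\cG(\bP)q$ be finite, and let $0<\eta<1/(4r)$. Choose a nonzero $v\in\cG(\bP)$ with $v^2=0$ whose commutators with $q$, with the $w_i$, and with the elements of $K$ all have norm at most $\eta\|v\|_2$. Then
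$$\|w_iv\|_2\leq\|vq\|_2+\eta\|v\|_2\leq\|qvq\|_2+2\eta\|v\|_2.$$
Summing over $i$ gives $\|v\|_2\leq2r\|qvq\|_2$. Now $qvq\in\cG(\bP)$ has square zero, and for $w\in K$,
$$\|[qvq,w]\|_2=\|q[v,w]q\|_2\leq2r\eta\|qvq\|_2.$$
Since $\eta$ can be arbitrarily small, the corner satisfies the hypothesis.

\subsection{Unital matrix units}
Next we show that for finite $K\subset M$ and $\eps>0$ there is $v\in\cG(\bP)$ with $v^*v+vv^*=1$ and $\|[v,w]\|_2^2\leq\eps$ for all $w\in K$. The span of $\cG(\bP)$ is $\|\cdot\|_2$-dense, so we may assume that $K=K^*\subset\cG(\bP)$.

For a projection $q\in A$ and $v\in q\cG(\bP)q$ with $v^2=0$, write $e=v^*v+vv^*$ and set
$$C_q(v)=\sum_{w\in K}\Bigl(\|[v,ewe]\|_2^2+4\|[e,qwq]\|_2^2\Bigr).$$
If $v'\in\cG(\bP)$ has square zero and $e'=v'^*v'+v'v'^*\leq1-e$, then
\begin{equation}\label{E:subadd}
C_1(v+v')\leq C_1(v)+C_{1-e}(v').
\end{equation}
To see this, decompose $w$ into blocks using $e$, $e'$, and $1-e-e'$. The only blocks counted differently on the two sides are $ewe'$ and $e'we$. The first contributes $\|v(ewe')-(ewe')v'\|_2^2$ on the left and $4\|ewe'\|_2^2$ on the right, and the second is similar.

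Consider all $v\in\cG(\bP)$ with $v^2=0$ and $C_1(v)\leq\eps\|v\|_2^2$, ordered so that $v$ precedes $v+v'$ for $v'$ as above. This set contains $0$ and is closed under $\|\cdot\|_2$-limits of chains, so it has a maximal element $v$. Suppose $q=1-e\neq0$. Because $K=K^*$, the quantity $C_q(v')$ is at most a universal constant times $\sum_{w\in K}\|[v',qwq]\|_2^2$. So the previous subsection supplies a nonzero $v'\in q\cG(\bP)q$ with square zero and $C_q(v')\leq\eps\|v'\|_2^2$. By \eqref{E:subadd} this contradicts maximality. Thus $e=1$, and $v$ is as required.

\subsection{Splitting off the hyperfinite pair}
Let $(w_j)$ be $\|\cdot\|_2$-dense in the self-adjoint part of $M$. We choose $v_1,v_2,\dots\in\cG(\bP)$ with $v_n^*v_n+v_nv_n^*=1$, generating mutually commuting copies of the $2\times2$ matrices, so that
$$\|[v_n,w_j]\|_2\leq2^{-n}\qquad(j\leq n).$$
This can be done by induction. Once $v_1,\dots,v_n$ are chosen, they generate a matrix algebra $B_n$ with diagonal $D_n\subset A$, and $\bP$ is the tensor product of $(D_n\subset B_n)$ with a copy of a corner of $\bP$. Apply the two previous subsections in that corner to the matrix entries of $w_1,\dots,w_{n+1}$.

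Let $\mathbb E_n$ be the conditional expectation onto the commutant of the $n$th copy. It is the average of the conjugations by the finite group generated by $v_n+v_n^*$ and $v_n^*v_n-v_nv_n^*$. So it preserves $A$, and $\sum_n\|\mathbb E_n(w_j)-w_j\|_2<\infty$ for every $j$. The $\mathbb E_n$ commute. Their product $\mathbb F_m$ over all $n>m$ converges pointwise in $\|\cdot\|_2$, and $\mathbb F_m(w)\to w$ as $m\to\infty$ for every $w\in M$.

Let $B$ be the factor generated by all the $v_n$, and let $N=B'\cap M$. The range of $\mathbb F_m$ is $B_m\otimes N$, so $M=B\ovt N$. For $a\in A$, the element $\mathbb F_m(a)$ lies in $A\cap(B_m\otimes N)$. It commutes with $D_m$, and the matrix units of $B_m$ belong to $\cG(\bP)$, so it lies in $D_m\otimes(A\cap N)$. Therefore
$$\bP\cong\bH\otimes(A\cap N\subset N).$$
Since $\bH\otimes\bH\cong\bH$, the pair $\bP$ is stable. This proves Theorem \ref{T:local}. \qed

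\end{document}
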